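# Euclidean shallow-light trees: the exact constant in the plane and near-tight bounds in high dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S\subset\mathbb R^d$ be a finite set containing a root, which we place at the origin. A graph on $S$ has *root-stretch* $1+\varepsilon$ if it joins the root to each $p\in S$ by a path of length at most $(1+\varepsilon)|p|$. Its *lightness* is its length divided by that of a minimum spanning tree (MST). Let $\beta_d(\varepsilon)$ be the supremum, over all such $S$, of the least lightness of a spanning tree with root-stretch $1+\varepsilon$.

Khuller, Raghavachari and Young [6] proved the bound $1+2/\varepsilon$ in every metric space. Elkin and Solomon [4] gave the planar lower bound $(\frac{2\pi}{2\pi+1}-o(1))/\varepsilon$, using equally spaced points on a circle around the root. To my knowledge, the best other bounds are those of Le, Solomon, Than, Tóth and Zhang [7]. The table gives the coefficient of $1/\varepsilon$. All previous entries except the planar lower bound are from [7].

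| Setting | Previous lower | Previous upper | New lower | New upper |
|---|---|---|---|---|
| Arbitrary dimension | $4/3$ | $5/3$ | **1.351** | **1.381** |
| $d=3$ | $1$ | $5/3$ | **1.03** | **1.192** |
| $d=2$ | $\frac{2\pi}{2\pi+1}=0.862\ldots$ | $0.987\ldots$ | unchanged | $\frac{2\pi}{2\pi+1}$ **(tight)** |

Put
$$\rho=\frac{\sqrt3}{4-\sqrt2}=0.6698\ldots,\qquad c^*=\frac{2}{1+\rho^2}=1.3805\ldots$$

**Theorem 1.** For all $d$ and $0<\varepsilon<1$, we have $\beta_d(\varepsilon)\le c^*/\varepsilon+O(\varepsilon^{-2/3})$, with an absolute implied constant. In particular, $\beta_d(\varepsilon)\le 1.381/\varepsilon+O(1)$. Moreover, $\beta_3(\varepsilon)\le1.192/\varepsilon+O(1)$.

**Theorem 2.** We have $\beta_2(\varepsilon)\le\frac{2\pi}{2\pi+1}\cdot\frac1\varepsilon+O(\varepsilon^{-8/9})$. Hence, by [4],
$$\lim_{\varepsilon\to0}\varepsilon\beta_2(\varepsilon)=\frac{2\pi}{2\pi+1}.$$

**Theorem 3.** The quantity $\liminf_{\varepsilon\to0}\varepsilon\beta_d(\varepsilon)$ exceeds $1.351$ for all sufficiently large $d$, and exceeds $1.03$ for $d=3$.

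Theorem 2 closes the planar gap left open in [7]. Theorem 3 answers the question in [7] of whether the coefficient can exceed $1$ in three dimensions. In high dimension the gap shrinks from $1/3$ to less than $0.03$, but the exact constant remains open.

Theorem 1 rests on a new sharp inequality. A *tree in Euclidean space* is a finite tree drawn with straight edges, with crossings and coincident vertices allowed. Its length is denoted by $\ell(\cdot)$.

**Theorem 4.** In any Euclidean space, a tree having $n$ vertices at pairwise distances at least $1$, and any number of other vertices, has length at least $\rho(n-1)$.

The trees of Chung and Gilbert [1] for regular simplices show that $\rho$ cannot be increased. The best previous dimension-free constant I know is $0.615$, from Du's bound on the Steiner ratio [3].

**Methods and credit.** For Theorem 1 we take the better of two constructions. One is light when the MST moves little in the radial direction. The other is light, by Theorem 4, when it moves little in the angular directions. Theorem 2 follows from a planar inequality showing that the MST pays essentially additively for radial progress and for angular separation.

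Bottom-up pruning, fine nets, radial paths in cones, and raised auxiliary points in lower bounds all appear in [7]. Section 5 uses unit vectors as in Maxwell's length formula (see [5]), and potentials as in the dual of the directed relaxation for Steiner trees [8].

We write $t_+=\max(t,0)$. By [6], we may assume throughout that $\varepsilon$ is small.

## 2. Trees through separated points: proof of Theorem 4

Call the $n\ge1$ separated vertices *marked*, and root the tree $Z$ at a vertex $x$. We prove a stronger statement.

> There is a probability measure $\mu$ on the marked points, with mean $m$ and variance $v=\mathbb E_\mu|X-m|^2\le\frac12$, such that for $\sigma=\sqrt{1-2v}$,
> $$\ell(Z)\ge\rho(n-\sigma)+|x-m|.\tag{1}$$

This suffices because $\sigma\le1$.

Discard branches without marks. Statement (1) holds for a single marked vertex. By the triangle inequality, it is preserved when a new unmarked root is attached by an edge. It remains to treat two trees with disjoint nonempty sets of marks, glued at their common root $x$.

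Let their data be $\mu_i,m_i,v_i,\sigma_i$ for $i=1,2$. Put $a=|x-m_1|$, $b=|x-m_2|$ and $D=|m_1-m_2|$. By induction,
$$\ell(Z)\ge\rho(n-\sigma_1-\sigma_2)+a+b.\tag{2}$$
If $b\ge\rho\sigma_2$, take $\mu=\mu_1$. If $a\ge\rho\sigma_1$, take $\mu=\mu_2$. Otherwise $\sigma_1,\sigma_2>0$ and
$$D\le a+b<D_1:=\rho(\sigma_1+\sigma_2).$$
For independent $X_i\sim\mu_i$, separation gives $1\le\mathbb E|X_1-X_2|^2=D^2+v_1+v_2$. Thus
$$D\ge D_0:=\sqrt{(\sigma_1^2+\sigma_2^2)/2}>0.$$

Take $\mu=p\mu_1+q\mu_2$, where $p=b/(a+b)$ and $q=a/(a+b)$. Then
$$|x-m|^2=pa^2+qb^2-pqD^2=pq\big((a+b)^2-D^2\big).$$
By Cauchy–Schwarz,
$$|x-m|+D\sqrt{1-pq}\le a+b.\tag{3}$$
The new variance satisfies $1-2v=p\sigma_1^2+q\sigma_2^2-2pqD^2$. This expression is nonnegative for every $D\in[0,D_1]$, because $2\rho^2<1$ and
$$p\sigma_1^2+q\sigma_2^2=pq(\sigma_1+\sigma_2)^2+(p\sigma_1-q\sigma_2)^2.\tag{4}$$
By (2) and (3), it suffices to show that
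$$g(D):=D\sqrt{1-pq}+\rho\sqrt{p\sigma_1^2+q\sigma_2^2-2pqD^2}\ \ge\ D_1.$$
For fixed $p,q,\sigma_1,\sigma_2$, the function $g$ is concave on $[D_0,D_1]$, so we check the endpoints.

*At $D_1$.* Put $y=\sqrt{pq}\in[0,\frac12]$. On this interval $\sqrt{1-y^2}\ge1-(2-\sqrt3)y$. Also $\sqrt{1-2\rho^2}>0.3>2-\sqrt3$. By (4),
$$g(D_1)\ge D_1\left(\sqrt{1-y^2}+y\sqrt{1-2\rho^2}\right)\ge D_1.$$

*At $D_0$.* By homogeneity, take $\sigma_1=1+e$ and $\sigma_2=1-e$, so that $D_1=2\rho$. Write $p=(1-t)/2$ and $q=(1+t)/2$. The second radicand in $g(D_0)$ is
$$p^2\sigma_1^2+q^2\sigma_2^2\ge\tfrac12(p\sigma_1+q\sigma_2)^2=\tfrac12(1-te)^2.$$
The first term of $g(D_0)$ is $\frac12\sqrt{(1+e^2)(3+t^2)}\ge\frac12(\sqrt3+|te|)$. Hence
$$g(D_0)\ge\frac{\sqrt3}2+\frac\rho{\sqrt2}+|te|\left(\frac12-\frac\rho{\sqrt2}\right)\ge\frac{\sqrt3}2+\frac\rho{\sqrt2}=2\rho.\qquad\square$$

## 3. Pieces and nets

For the upper bounds it suffices to construct a light graph with the required root-stretch, and then take its shortest-path tree.

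Let $T$ be an MST rooted at $0$, with length $w$ and path metric $d_T$. Write $r(p)=|p|$ and $\hat p=p/|p|$. For nonzero $p,q$,
$$|p-q|^2=(r(p)-r(q))^2+r(p)r(q)|\hat p-\hat q|^2.\tag{5}$$
For an edge $e=pq$, put $V(e)=|r(p)-r(q)|$ and $H(e)=\sqrt{|p-q|^2-V(e)^2}$. Extend $V$ and $H$ additively to subgraphs. The triangle inequality in $\mathbb R^2$ gives
$$V(T)^2+H(T)^2\le w^2.\tag{6}$$

**Lemma 5.** Let $\gamma>0$ and $b\in\{0,1\}$. The vertices of $T$ can be partitioned into subtrees so that the top vertex $c$ of each subtree (its *center*) satisfies
$$d_T(c,t)+b\,(r(c)-r(t))\le\gamma r(t)\tag{7}$$
for all $t$ in that subtree, and
$$\sum_{\text{centers }c}r(c)\le w+\frac{w+bV(T)}{\gamma}.$$

*Proof.* The left side of (7) is nondecreasing as $c$ moves from $t$ toward the root. So the ancestors of $t$ satisfying (7) form a path from $t$ to some vertex $\operatorname{top}(t)$.

Repeatedly choose a remaining vertex $t$ for which $c=\operatorname{top}(t)$ is deepest. Remove $c$ and all its remaining descendants as one subtree. The remaining set is always closed under taking ancestors. For each removed vertex $t'$, the vertex $\operatorname{top}(t')$ is no deeper than $c$, so (7) holds for $c$ and $t'$.

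If $c\ne0$, let $P$ be the path from $t$ to the parent of $c$. That parent violates (7), so $\gamma r(t)<\ell(P)+bV(P)$. Also $r(c)\le r(t)+\ell(P)$. Each edge of $P$ joins a vertex of the removed subtree to its parent, so these paths are edge-disjoint. Summing proves the lemma. $\square$

Suppose $b=0$ and $\gamma\le\frac12$. Then the root forms a subtree by itself. We call the other subtrees *$\gamma$-pieces*. They satisfy
$$d_T(c,t)\le\gamma r(t)\le2\gamma r(c),\qquad\sum_c r(c)\le 2w/\gamma.\tag{8}$$

**Parameters.** We will take $\tau=\varepsilon^{1/3}$ or $\tau=\varepsilon^{1/9}$. Put
$$\alpha=\varepsilon/\tau,\qquad\delta=(1-C_0\tau)\varepsilon,$$
where $C_0\ge3$ is a sufficiently large absolute constant. Let $S'$ be the set of centers of the $\tau\varepsilon$-pieces. Then
$$\sum_{p\in S'}r(p)\le\frac{2w}{\tau\varepsilon}.\tag{9}$$
A graph containing $T$ has root-stretch $1+\varepsilon$ provided it reaches the points of $S'$ with stretch $1+(1-3\tau)\varepsilon$. Indeed, by (8) it then reaches every point with stretch at most
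$$(1+(1-3\tau)\varepsilon)(1+\tau\varepsilon)+\tau\varepsilon\le1+\varepsilon.$$

**Nets.** We will partition $S'$ into groups, within each of which all radii agree up to a factor $1+O(\tau^2)$. Scan each group in order of increasing radius. When scanning $q$, check whether some previously kept point $p$ of the group satisfies
$$r(p)+|p-q|\le(1+\delta)r(q).$$
If so, add one such edge $pq$, called a *link*. Otherwise keep $q$. The kept points form the *net* of the group.

A link has length at most $(1+\delta)r(q)-r(p)=O(\tau^2)r(q)$. By (9), all links together have length $O(\tau w/\varepsilon)$.

If $p,q$ belong to one net and $p$ was scanned first, then $|p-q|>r(q)-r(p)+\delta r(q)$. By (5),
$$|\hat p-\hat q|^2\ge\delta^2+2\delta\,\frac{r(q)-r(p)}{r(p)}.\tag{10}$$

## 4. Proof of Theorem 1

**First construction.** Apply Lemma 5 with $b=1$ and $\gamma=\varepsilon$. Add to $T$ an edge from the root to every other center. By (7), the root-stretch is $1+\varepsilon$. The length is at most
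$$\frac{w+V(T)}{\varepsilon}+2w.\tag{11}$$

**Second construction.** Take $\tau=\varepsilon^{1/3}$, so that $\alpha=\tau^2$. The groups are the intersections of $S'$ with the $\alpha$-pieces. Add to $T$ all links, and an edge from the root to every net point. Points of $S'$ have stretch at most $1+\delta$, so the root-stretch is $1+\varepsilon$.

Let $Z$ be an $\alpha$-piece with center $c$ and net $Q$. By (5) and (8), the map $p\mapsto\hat p$ sends $Z$ to a tree of length at most $(1+O(\alpha))H(Z)/r(c)$. By (10), the images of $Q$ are $\delta$-separated. Theorem 4 gives
$$|Q|\le1+\frac{(1+O(\alpha))H(Z)}{\rho\,\delta\,r(c)}.$$
Each edge from the root to $Q$ has length at most $(1+2\alpha)r(c)$. Summing with (8), and including $T$ and the links, the graph has length at most
$$\frac{H(T)}{\rho\varepsilon}+O(\varepsilon^{-2/3})\,w.\tag{12}$$

**Combining them.** If $V(T)\le\frac{1-\rho^2}{1+\rho^2}w$, then $w+V(T)\le c^*w$, and we use (11). Otherwise (6) gives $H(T)\le\frac{2\rho}{1+\rho^2}w=\rho c^*w$, and we use (12).

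**Three dimensions.** In the second construction, further project the points $\hat p$ of a piece orthogonally onto the plane $\hat c^\perp$. No distance increases. Since $\hat p-\hat q$ is orthogonal to $\hat p+\hat q=2\hat c+O(\alpha)$, distances are preserved up to a factor $1-O(\alpha)$.

Chung and Graham [2] proved that any planar network connecting a finite set has length at least $0.824$ times that of its MST. So we may replace $\rho$ by $0.824$ above. Finally, $2/(1+0.824^2)<1.192$. $\square$

## 5. A planar length inequality

Let $\kappa=1/(2\pi)$, so $0.159<\kappa<0.16$. In this section, $Q$ is a finite nonempty set in the $(x,y)$-plane such that
$$(x(p)-x(q))^2\ge1+2|y(p)-y(q)|\qquad\text{for distinct }p,q\in Q.\tag{13}$$
Define its *excess width* by $W=\max_Qx-\min_Qx-(|Q|-1)$.

**Proposition 6.** There is a function $\omega:\mathbb R\to[0,\kappa]$ with $\int\omega\le\kappa W$ that has the following property. If a tree $Z$ in the plane has $n$ points of $Q$ among its vertices, and its projection on the $y$-axis is $I$, then
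$$\ell(Z)\ge n+\int_I(1-\omega)-9.$$

To define $\omega$, sort $Q$ by $x$. For each consecutive pair, at horizontal distance $d$, take the function equal to $2\kappa/(d+1)$ between their heights and zero elsewhere. By (13), its integral is at most $\kappa(d-1)$. Let $\omega$ be the maximum of these functions, or zero if $|Q|=1$. Then $\int\omega\le\kappa W$.

The height interval of any two points of $Q$ is covered by those of the consecutive pairs between them. Consequently:

> **(∗)** If two points of $Q$ have horizontal distance $d>0$, the interval between their heights has length at most $(d^2-1)/2$, and $\omega\ge2\kappa/(d+1)$ on it.

Put $h(p)=\int_0^{y(p)}(1-\omega)$. This function is 1-Lipschitz on the plane.

### 5.1 A numerical lemma

For a unit vector $u=(c,s)$ with $c,s\ge0$, put $s'=(s-\frac12)_+$ and $c'=\sqrt{1-s'^2}$. For $D\ge1$, define
$$F_u(D)=cD-\Big((1-s)\frac{D^2-1}2-\kappa(D-1)\Big)_+,$$
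$$E(u)=2(1-c')+\Big(\sqrt{2+2cc'-2ss'}-1-c\Big)_+.$$
The function $F_u$ is concave, and $F_u(1)=c$.

**Lemma 7.** For each $D\ge1$ there is such a vector $u$ with $F_u(D)\ge1+2E(u)$.

*Proof.* For $D\le4.5$, use the table below. By concavity it suffices to check the endpoints of each interval. The entries use $\kappa\ge0.159$. For $s\le\frac12$ they use $E(u)\le(1-c)/2$, which follows from $\sqrt{2+2c}\le(3+c)/2$.

| Interval for $D$ | $u$ | Lower bounds on $F_u$ at the endpoints | Upper bound on $1+2E(u)$ |
|---|---|---|---|
| $[1,1.3]$ | $(1,0)$ | $1,\ 1.002$ | $1$ |
| $[1.3,1.8]$ | $(24,7)/25$ | $1.047,\ 1.048$ | $1.04$ |
| $[1.8,2]$ | $(12,5)/13$ | $1.099,\ 1.082$ | $1.077$ |
| $[2,2.7]$ | $(4,3)/5$ | $1.159,\ 1.172$ | $1.147$ |
| $[2.7,4.5]$ | $(3,4)/5$ | $1.261,\ 1.331$ | $1.25$ |

For $D\ge4.5$, take $u=(2D,D^2-1)/(D^2+1)$. Then
$$F_u(D)=\min\Big\{\frac{2D^2}{D^2+1},\,1+\kappa(D-1)\Big\}>1.55.$$
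Here $s-s'=\frac12$, so the square root in $E(u)$ equals $\sqrt{(c+c')^2+1/4}$, which is at most $c+\sqrt{c'^2+1/4}$. Since $c'\ge\sqrt3/2$,
$$E(u)\le1-2c'+\sqrt{c'^2+1/4}\le2-\sqrt3<0.27.\qquad\square$$

### 5.2 Visiting the points in an arbitrary order

**Lemma 8.** Let $q_1,\dots,q_m$ be distinct points of $Q$, in any order. There are unit vectors $u_1,\dots,u_{m-1}$, with consecutive $y$-coordinates differing by at most $\frac12$, such that
$$\sum_{k=1}^{m-1}\langle u_k,q_{k+1}-q_k\rangle-\sum_{k=2}^{m-1}\big(|u_k-u_{k-1}|-1\big)_+\ \ge\ m-1+h(q_m)-h(q_1).$$

*Proof.* Call $q_kq_{k+1}$ *step $k$*. Call the terms of the second sum *penalties*.

*Reversals.* There is a *reversal* at $q_k$ if its two incident steps have opposite horizontal directions. Charge it to the horizontally longer step. The other endpoint of the shorter step lies strictly inside the $x$-range of the longer one.

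A step charged with $j\in\{0,1,2\}$ reversals therefore has its $x$-range split, by $j$ distinct points of $Q$, into lengths $d_0,\dots,d_j\ge1$.

*Choice of vectors.* If step $k$ ascends, meaning $y(q_{k+1})>y(q_k)$, put $D_k=\max_i d_i$. Let its *preferred vector* $(c_k^0,s_k^0)$ be given by Lemma 7 for $D_k$. Otherwise put $D_k=1$ and use the preferred vector $(1,0)$, which also satisfies Lemma 7. Omitting nonexistent indices, set
$$s_k=\max\{s_k^0,\ s_{k-1}^0-\tfrac12,\ s_{k+1}^0-\tfrac12\},\qquad c_k=\sqrt{1-s_k^2}.$$
Let $u_k=(\pm c_k,s_k)$, with the sign of the step's horizontal direction.

Call a step *raised* if $s_k>s_k^0$. A raised step has $s_k\le\frac12$, and it is raised by a neighbor that is not itself raised. It follows that $|s_k-s_{k-1}|\le\frac12$ always. At a point without a reversal, $u_{k-1}$ and $u_k$ therefore make an angle of at most $\arcsin 1-\arcsin\frac12=60^\circ$, and the penalty is zero.

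Fix a step. Write $u=(c,s)=(c_k,s_k)$, $u^0=(c^0,s^0)=(c_k^0,s_k^0)$ and $D=D_k$. We claim that
$$F_u(D)\ge c.\tag{14}$$
For an unraised step this follows from Lemma 7. For a raised step, put $\lambda=c/c^0\le1$. The ratio $(1-s)/c$ decreases with $s$, so $1-s\le\lambda(1-s^0)$. Hence $F_u(D)\ge\lambda F_{u^0}(D)\ge\lambda\ge c$.

*The gain of a step.* Define
$$G=\langle u_k,q_{k+1}-q_k\rangle-h(q_{k+1})+h(q_k)=c\sum_i d_i-\int_{y(q_k)}^{y(q_{k+1})}(1-s-\omega).$$
We show that
$$G\ge F_u(D)+jc.\tag{15}$$
If the step does not ascend, then $s\le\frac12$ and the integrand is positive. So $G\ge(j+1)c$, which is (15).

If it ascends, its height interval is covered by the height intervals of the $j+1$ pairs defining $d_0,\dots,d_j$. Bounding the integral of $(1-s-\omega)_+$ over each of them by (∗) gives $G\ge\sum_iF_u(d_i)$. One term equals $F_u(D)$. Each other term is at least $c$, by concavity and (14). This proves (15).

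*Balancing.* The *surplus* of a step is $G-1$ minus the penalties charged to it. We must show that the surpluses have nonnegative sum. By (15), the surplus is at least
$$F_u(D)-1-\sum_{\text{charged penalties }\Pi}(\Pi-c).$$

For an unraised step, each neighboring vector has $y$-coordinate at least $s'$. So each charged penalty is at most $(\sqrt{2+2cc'-2ss'}-1)_+$. By Lemma 7, the surplus is at least $4(1-c')$.

For a raised step, each charged penalty is at most $\sqrt{2+2c}-1\le(1+c)/2$. By (14), the surplus is at least $-2(1-c)$. Its value $c$ equals the value $c'$ of an unraised neighbor that raised it. Each unraised step has at most two neighbors, so its surplus covers their deficits. $\square$

### 5.3 Proof of Proposition 6

Define a norm by
$$N(v)=\max\{\langle g,v\rangle:\ |g|\le1,\ |y(g)|\le\tfrac12\}.$$
We have $N(v)\ge|x(v)|$ and $N(v)\ge|v|/2$. When $x(v)\ne0$, the gradient of $N$ is a unit vector within $30^\circ$ of $(\operatorname{sign}x(v),0)$.

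For $q\in Q$, put $\varphi_q(z)=(1-N(z-q))_+$. We claim that the sum of any subfamily of these functions is 1-Lipschitz. By (13), at most two are positive at a given point $z$. If two are positive, their points $q$ lie on opposite horizontal sides of $z$. Their gradients are then unit vectors at an angle of at least $120^\circ$. So the gradient of the sum has norm at most $1$ almost everywhere, proving the claim.

Let $P$ be the path in $Z$ from a lowest vertex $a$ to a highest vertex $b$. For each of the $n$ points $q$, let $a_q$ be the vertex where the path from $q$ first meets $P$. For each edge outside $P$, apply the claim to the points $q$ whose path to $P$ uses that edge. Summing and telescoping gives
$$\ell(Z)-\ell(P)\ge\sum_q\big(1-\varphi_q(a_q)\big)=\sum_q\min\{1,N(a_q-q)\}.\tag{16}$$

List the points with $N(a_q-q)<1$ as $q_1,\dots,q_m$, in order of attachment along $P$, breaking ties arbitrarily. If $m=0$, the proposition follows from (16). Otherwise put $e_k=a_{q_k}-q_k$, so that $|e_k|\le2$, and take the vectors $u_k$ of Lemma 8.

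The initial and final portions of $P$ have lengths at least $h(q_1)-h(a)-2$ and $h(b)-h(q_m)-2$. The middle portion has length at least
$$\sum_{k=1}^{m-1}\langle u_k,a_{q_{k+1}}-a_{q_k}\rangle\ge\sum_{k=1}^{m-1}\langle u_k,q_{k+1}-q_k\rangle-\sum_{k=2}^{m-1}\langle u_k-u_{k-1},e_k\rangle-4.$$
The vector $g=u_k-u_{k-1}$ has $|y(g)|\le\frac12$. Hence
$$\langle g,e_k\rangle\le\max(1,|g|)\,N(e_k)\le N(e_k)+(|g|-1)_+.$$
Lemma 8 now gives
$$\ell(P)\ge m+h(b)-h(a)-9-\sum_kN(e_k).$$
The right side of (16) is $n-m+\sum_kN(e_k)$. Adding the two bounds yields $\ell(Z)\ge n+h(b)-h(a)-9$, as required. $\square$

## 6. Proof of Theorem 2

Take $\tau=\varepsilon^{1/9}$, so that $\alpha=\tau^8$. Let $L=\max_{p\in S}r(p)\le w$.

**Construction.** Divide the plane into $J=\lceil\tau^{-7}\rceil$ equal sectors at the root. Assign each $\alpha$-piece to the sector containing its center. By (8), the vertices assigned to one sector have polar angles in an interval of length
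$$\Theta=2\pi/J+O(\alpha)=(1+O(\tau))\,2\pi/J.$$

Within each sector, group the pieces into *cells* as follows. Put $a_0=0$. For $j=1,2,\dots$, let $a_j$ be a remaining center of least radius. Cell $j$ consists of all remaining pieces whose centers have radius less than $(1+\tau^2)r(a_j)$.

Then $r(a_{j+1})\ge(1+\tau^2)r(a_j)$, and each vertex $q$ of cell $j$ satisfies
$$r(q)=(1+O(\tau^2))\,r(a_j),\qquad r(q)\ge(1+\tau^2/2)\,r(a_{j-1}).\tag{17}$$

Use the intersections of $S'$ with the cells as the groups of Section 3. The graph $G$ consists of:

- the tree $T$ and all links;
- the path $a_0a_1a_2\cdots$ in each sector;
- an edge from $a_{j-1}$ to every net point of cell $j$, in each sector.

**Stretch.** For $q$ in cell $j$, (5) and (17) give
$$|q-a_{j-1}|-\big(r(q)-r(a_{j-1})\big)\le\frac{r(q)\,r(a_{j-1})\,\Theta^2}{2\,(r(q)-r(a_{j-1}))}=O(\tau^{12})\,r(q).\tag{18}$$
Since the radii $r(a_i)$ grow geometrically, the path $a_0\cdots a_{j-1}q$ has length $(1+O(\tau^{10}))r(q)$. Here $\tau^{10}=\tau\varepsilon$. Using the links, every point of $S'$ has stretch at most $1+\delta+O(\tau\varepsilon)$, with an implied constant independent of $C_0$. So $G$ has root-stretch $1+\varepsilon$ when $C_0$ is large enough.

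**Length.** The sector paths have total length $O(JL)=O(\tau w/\varepsilon)$. For a cell $C$ with index $j$, use the following notation:

- $n_C$ is the size of its net;
- $R_C$ is the largest radius of one of its vertices;
- $g_C=r(a_j)-r(a_{j-1})$;
- $k_C$ is the number of its pieces, and $w_C$ is their total length;
- $U_C$ is the union, over its pieces $Z$, of the intervals from the smallest to the largest vertex radius of $Z$.

By (17) and (18), the edge from $a_{j-1}$ to a net point $q$ has length at most $g_C+O(\tau^2)r(q)$. Thus, by (9),
$$\ell(G)\le\sum_Cn_Cg_C+O(\tau w/\varepsilon).\tag{19}$$
Also $g_C\le R_C$ and $\sum_Cg_C\le JL$.

Put $M=\Theta/\delta+1$ and $n_0=\kappa M/(1+\kappa)$. We claim that every cell satisfies
$$(1+\kappa)\,\delta R_C\,(n_C-n_0)_+\le(1+O(\tau^2))\,w_C-|U_C|+9\delta R_Ck_C,\tag{20}$$
where $|U_C|$ denotes Lebesgue measure.

If $n_C\le n_0$, this follows from $|U_C|\le w_C$. Otherwise, map the vertices of the cell by
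$$p\longmapsto\Big(\frac{\theta(p)}{\delta},\ \frac{r(p)}{\delta R_C}\Big),$$
where $\theta$ is the polar angle. Angles are at least chord lengths, so (10) shows that the image of the net satisfies (13). Its excess width is at most $M-n_C$. By (5) and (17), the map multiplies the length of each edge of a piece by at most $(1+O(\tau^2))/(\delta R_C)$.

Apply Proposition 6 to the image of every piece of $C$, with the same function $\omega$. Since $1-\omega\ge0$, the sum of its integrals over the height ranges is at least its integral over their union. Therefore
$$\frac{(1+O(\tau^2))\,w_C}{\delta R_C}\ge n_C+\frac{|U_C|}{\delta R_C}-\kappa(M-n_C)-9k_C,$$
which is (20).

Now follow the path in $T$ from the root to a farthest point. It shows that $[0,L]$ is covered by the sets $U_C$ together with the intervals between the endpoint radii of edges lying in no piece. Those edges have total length $w-\sum_Cw_C$. Hence
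$$\sum_C(w_C-|U_C|)\le w-L.$$
By (8), $\delta\sum_CR_Ck_C=O(\delta w/\alpha)=O(\tau w)$. Summing (20), we obtain
$$\sum_Cn_Cg_C\le n_0JL+\sum_CR_C(n_C-n_0)_+\le n_0JL+\frac{w-L+O(\tau w)}{(1+\kappa)\delta}.$$
Finally, $JM=(2\pi+O(\tau))/\delta$ and $2\pi\kappa=1$, so
$$n_0J=\frac{1+O(\tau)}{(1+\kappa)\delta}.$$
The leading terms in $L$ cancel, and (19) becomes
$$\ell(G)\le\frac{(1+O(\tau))\,w}{(1+\kappa)\,\varepsilon}=\Big(\frac{2\pi}{2\pi+1}\cdot\frac1\varepsilon+O(\varepsilon^{-8/9})\Big)w.\qquad\square$$

## 7. Proof of Theorem 3

A *gadget* is a tree in $\mathbb R^{d-1}\times[0,\infty)$ with distinct marked vertices at height $0$, subject to one condition. Each vertex $(y,h)$ must satisfy
$$|y-q|^2\ge1-2h\tag{21}$$
for all but at most one marked vertex $(q,0)$. Note that (21) implies $h+|(y,h)-(q,0)|\ge1$.

**Lemma 9.** Let $d\ge3$. If a gadget $Z$ has $n$ marked vertices and diameter $\Delta$, then
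$$\liminf_{\varepsilon\to0}\varepsilon\beta_d(\varepsilon)\ge\frac n{\ell(Z)+4\Delta+4}.$$

*Proof.* Translate a marked vertex to the origin. Fix $\gamma>0$, and put $\eta=(1+\gamma)\varepsilon$ and $\Lambda=2\Delta+2$. Implied constants in this proof may depend on $Z$, $d$ and $\gamma$.

Take a maximal $\Lambda\eta$-separated subset $B$ of the unit sphere. Then $|B|=\Omega(\varepsilon^{-2})$. Since the sphere is connected, $B$ has a spanning tree with edges of length at most $2\Lambda\eta$. For each $b\in B$, place a copy of $Z$ by
$$(y,h)\mapsto(1+\eta h)b+\eta U_by,$$
where $U_b$ is a linear isometry onto $b^\perp$. Let $S$ consist of the root and the vertices of all copies. Its MST has length at most $1+\eta|B|(\ell(Z)+2\Lambda)$.

Different copies are at least $2\eta$ apart. A vertex of height $h$ has norm at least $1+\eta h$, and a marked vertex has norm $1+O(\varepsilon^2)$.

In a tree with root-stretch $1+\varepsilon$, let $z$ be the first vertex after the root on the path to a marked vertex $q$. For small $\varepsilon$,
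$$|z|+|z-q|\le(1+\varepsilon)|q|<1+\eta.$$
So $z$ and $q$ belong to the same copy and violate (21). Each $z$ can therefore serve at most one marked vertex. The root has at least $n|B|$ incident edges, each of length at least $1$. Let $\varepsilon\to0$, so that $\eta|B|\to\infty$, and then let $\gamma\to0$. $\square$

**High dimension.** We modify the binary tree of Chung and Gilbert [1] and lift its branching vertices.

Let $n=2^k\ge8$, and mark the points $q_i=e_i/\sqrt2\in\mathbb R^n$. They are pairwise at distance $1$. For each dyadic block $A\subseteq\{1,\dots,n\}$ of size $2^j$, $2\le j\le k$, let $m_A$ be the centroid of its points. Put
$$t_2=\tfrac14,\qquad t_j=(6\cdot2^j)^{-1/2}\quad(2<j<k),\qquad t_k=0.$$
For the full block, put $y_A=m_A$. For a block $A$ of size $2^j$ with parent $A'$, let $y_A$ be the point on the segment from $m_A$ to $y_{A'}$ at distance $t_j$ from $m_A$.

Inductively, $y_A$ is a convex combination of the centroids of $A$ and its ancestors. Its coordinates are therefore constant on $A$ and largest there. In particular, $y_A-m_A$ is orthogonal to the affine hull of $\{q_i:i\in A\}$. Applied to $A'$, this gives
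$$|m_A-y_{A'}|^2=\tfrac14\,2^{-j}+t_{j+1}^2\in\big[t_j^2,\ \tfrac13\,2^{-j}\big],$$
so the construction is well defined. Applied to $A$, it gives
$$\min_i|y_A-q_i|^2=t_j^2+\tfrac12(1-2^{-j})\ge\tfrac7{16},$$
with equality for $j=2$.

Place every $y_A$ at height $9/32$. Then (21) holds, since $1-2\cdot\frac9{32}=\frac7{16}$. Join each block to its parent, and each marked point to its block of size four. Edges of the latter kind have length $23/32$. Thus
$$\frac{\ell(Z)}n\le\frac{23}{32}+\frac14\Big(\frac1{\sqrt{12}}-\frac14\Big)+\Big(\frac1{\sqrt3}-\frac1{\sqrt6}\Big)\sum_{j\ge3}2^{-3j/2}=0.73997\ldots$$
The diameter is less than $2$, and $1/0.74>1.351$. For large $k$, Lemma 9 proves the claim in dimension $n+1$, and hence in all higher dimensions.

**Three dimensions.** Take the unit triangle with vertices $(\pm\frac12,0)$ and $(0,\frac{\sqrt3}2)$, at height $0$. Join its vertices to an auxiliary vertex above $(0,0.55)$ at height $0.22375$. This star has length
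$$2(0.77625)+\sqrt{\big(\tfrac{\sqrt3}2-0.55\big)^2+0.22375^2}<1.94.$$
The auxiliary vertex satisfies (21) with equality for the two base vertices. It also satisfies (21) for every point of the unit triangular lattice outside the triangle, since those points are at distance at least $\sqrt3/2$ from the triangle. Only the apex is an exception.

Translate this star by $(i,\sqrt3\,j)$ for integers $0\le i,j<m$, identify shared vertices, and mark all triangle vertices. Each row is a tree with $2m+1$ marked lattice points. Join consecutive rows by an edge of length $\sqrt3$.

The result is a gadget with $m(2m+1)$ marked vertices, length at most $1.94m^2+O(m)$, and diameter $O(m)$. Letting $m\to\infty$ in Lemma 9 gives
$$\liminf_{\varepsilon\to0}\varepsilon\beta_3(\varepsilon)\ge 2/1.94>1.03.\qquad\square$$
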